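\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[letterpaper,textwidth=6.35in,textheight=9.25in,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\D}{\mathcal{D}^{s,p}(\mathbb{R}^N)}
\newcommand{\Lp}{(-\Delta_p)^s}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Two-sided bounds for critical fractional $p$-Laplace equations]{A short proof of the two-sided bounds for critical fractional $p$-Laplace equations with Hardy potential}
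\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\ge2$, $s\in(0,1)$, $p\in(1,\infty)$ with $ps<N$, and let $\mu>0$ be smaller than the sharp fractional Hardy constant. Li, Shen and Wang recently proved that every positive weak solution $u\in\D$ of
\[
\Lp u-\mu\frac{u^{p-1}}{|x|^{ps}}=u^{p_s^*-1}\quad\text{in }\RN
\]
is comparable to $|x|^{-\mu_1}(1+|x|)^{\mu_1-\mu_2}$, where $\mu_1<\mu_2$ solve the indicial equation. We give a short proof of this theorem in its full range. It consists of three applications of one comparison principle, which retains the remainder in Picone's inequality, to explicit powers of $|x|$ with a variable exponent. No iteration, Harnack inequality or regularity theory is used, and the cases $p<2$ and $p\ge2$ are treated together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

We consider the problem
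\begin{equation}\label{eq:main}
\Lp u-\mu\frac{u^{p-1}}{|x|^{ps}}=u^{q-1}\quad\text{in }\RN,\qquad u>0,\qquad u\in\D,
\end{equation}
where $N\ge2$, $0<s<1<p<\infty$, $ps<N$, and $q:=p_s^*=\frac{Np}{N-ps}$. The operator is
\[
\Lp f(x):=2\,\mathrm{P.V.}\int_\RN\frac{J_p(f(x)-f(y))}{|x-y|^{N+ps}}\dd y,\qquad J_p(z):=|z|^{p-2}z.
\]
We assume $0<\mu<\mathcal C_{N,s,p}$, where $\mathcal C_{N,s,p}$ is the best constant, found by Frank and Seiringer \cite[Theorem 1.1]{FS}, in the Hardy inequality
\begin{equation}\label{eq:hardy}
\mathcal C_{N,s,p}\int_\RN\frac{|f|^p}{|x|^{ps}}\dd x\le[f]_{s,p}^p:=\iint_{\R^{2N}}\frac{|f(x)-f(y)|^p}{|x-y|^{N+ps}}\dd x\dd y,\qquad f\in\D.
\end{equation}

In the local case $s=1$, Terracini \cite{Te} classified the positive solutions for $p=2$, and Abdellaoui, Felli and Peral \cite{AFP} found the behavior of radial solutions for $1<p<N$. Xiang \cite{Xi} obtained two-sided bounds without a symmetry assumption, and Esposito, Montoro, Sciunzi and Vuono \cite{EMSV} extended them to anisotropic operators.

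In the fractional case, the bounds for $p=2$ are due to Dipierro, Montoro, Peral and Sciunzi \cite{DMPS}. For general $p$ and $\mu=0$, the decay of extremals was determined in \cite{BMS,MM}. The full result for \eqref{eq:main} was proved by Li, Shen and Wang \cite{LSW}, whose introduction also describes a partial result for radially nonincreasing solutions with $p\ge2$. Their sequel \cite{LSW2} takes the bounds of \cite{LSW} as an input and shows that $|x|^{\mu_1}u$ and $|x|^{\mu_2}u$ have limits at the origin and at infinity, respectively.

The exponents are defined through the index function
\begin{equation}\label{eq:Lambda}
\Lambda(r):=2\int_1^\infty K(\sigma)(\sigma^r-1)^{p-1}\bigl(\sigma^{N-1-r(p-1)}-\sigma^{ps-1}\bigr)\dd\sigma,
\quad
K(\sigma):=\int_{\mathbb S^{N-1}}\frac{\dd\mathcal H^{N-1}(\varpi)}{|\sigma e-\varpi|^{N+ps}},
\end{equation}
where $e$ is a unit vector. By Abdellaoui and Bentifour \cite[Lemma 3.1]{AB}, the equation $\Lambda(r)=\mu$ has exactly two roots in $(0,\frac{N-ps}{p-1})$, and they satisfy
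\begin{equation}\label{eq:roots}
0<\mu_1<r_H:=\frac{N-ps}{p}<\mu_2<\frac{N-ps}{p-1}.
\end{equation}
Put $m_0(R):=\int_{\{|x|<R\}}u^q$ and $m_\infty(R):=\int_{\{|x|>R\}}u^q$. Our purpose is to give a new proof of the following result, which is \cite[Theorem 1.1]{LSW}.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $s\in(0,1)$, $p\in(1,\infty)$, $ps<N$ and $\mu\in(0,\mathcal C_{N,s,p})$. For every positive weak solution $u$ of \eqref{eq:main} there is $C\ge1$, depending on $u$, with the following properties.
\begin{enumerate}
\item For a.e.\ $x\in\RN$,
\[
C^{-1}\le|x|^{\mu_1}(1+|x|)^{\mu_2-\mu_1}u(x)\le C.
\]
\item The critical masses satisfy
\begin{alignat*}{2}
C^{-1}R^{N-\mu_1q}&\le m_0(R)\le CR^{N-\mu_1q}&\quad&\text{for }0<R\le1,\\
C^{-1}R^{-(\mu_2q-N)}&\le m_\infty(R)\le CR^{-(\mu_2q-N)}&&\text{for }R\ge1.
\end{alignat*}
\end{enumerate}
\end{theorem}

The proof in \cite{LSW} combines a De Giorgi iteration with tail estimates, a weighted estimate for the critical mass, and the weak Harnack inequality of \cite{DKP}. It then expands $\Lp$ on differences of two powers, glues these profiles to $u$, and builds separate subsolutions at the two ends. The following three observations replace all of these steps.

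\begin{enumerate}
\item \emph{A comparison principle with a gain.} Suppose that $\Lp f=V_ff^{p-1}$ and $\Lp g=V_gg^{p-1}$. At a maximum point $x$ of $h=f/g$ one formally has $V_f(x)\ge V_g(x)+\Gamma(x)$, where $\Gamma(x)\ge0$ is the contribution of the points $y$ with $h(y)\le h(x)/4$. Lemma \ref{lem:comparison} makes this rigorous for weak solutions: to bound $h$, it is enough to bound it on the set where $V_f\ge V_g+\Gamma$.

\item \emph{The gain replaces the local estimates.} The part of $\Gamma$ coming from a small ball around $x$ absorbs the critical term in one step. The part coming from a fixed set on which $u\ge\delta$ gives the sharp lower bound at both ends.

\item \emph{Barriers with a variable exponent.} If $\ln\Psi$ is a concave function of $\ln|x|$, then $\Psi$ is touched from above at each point by a multiple of a power $|x|^{-r}$. Hence $\Lp\Psi\ge\Lambda(r)|x|^{-ps}\Psi^{p-1}$ at that point. Letting $r$ increase from $\mu_1$ to $\mu_2$ produces a global supersolution of finite energy with the required behavior.
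\end{enumerate}

Several ingredients come from earlier work. The plan of comparing with barriers, with a rough upper bound preceding the sharp one, is that of \cite{Xi,LSW}. The test functions in Lemma \ref{lem:comparison} are those of D\'\i az and Sa\'a \cite{DS} and Lindqvist \cite{Li}; they also appear in \cite{LSW2}. The nonnegativity of the remainder is a form of the discrete Picone inequality \cite{Am,BF}, and other quantitative versions underlie the ground state representations in \cite{FS,Fi}. Truncating the kernel in $|y|/|x|$ and then inverting is a device from \cite{FS}. In (ii), choosing a radius according to the size of $u(x)$ follows the nonlinear maximum principles of Constantin and Vicol \cite{CV}, and is related to the proof of the fractional Sobolev inequality by Savin and Valdinoci \cite{SV}. Drawing positivity from a distant set is familiar from \cite{Si,IMS}. None of these results is assumed here: beyond \eqref{eq:hardy} and the definition \eqref{eq:roots} of the exponents, everything is proved below.

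Section \ref{sec:prelim} treats the index function and the comparison principle. The barriers are given in Section \ref{sec:barriers}, and Theorem \ref{thm:main} is proved in Section \ref{sec:bounds}.

\medskip
\noindent\textbf{Notation.} We write $k(x,y):=|x-y|^{-N-ps}$, $z_+:=\max\{z,0\}$ and $B_r:=B(0,r)$. Integrals without a domain are over the whole space. The letters $c$ and $C$ denote positive constants which do not depend on the points $x,y$; in Section \ref{sec:bounds} they may depend on $u$. We shall use the identities
\[
r_Hq=N,\qquad r_H(q-p)=ps,\qquad q-p=\frac{ps\,q}{N}.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{The space and weak solutions}
The space $\D$ consists of the functions $f\in L^q(\RN)$ with $[f]_{s,p}<\infty$. It coincides with the completion of $C_c^\infty(\RN)$ in this seminorm, see \cite{BGV}. For $f,\varphi\in\D$ let
\[
\langle\Lp f,\varphi\rangle:=\iint J_p(f(x)-f(y))\,(\varphi(x)-\varphi(y))\,k(x,y)\dd x\dd y.
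\]
This integral converges absolutely by the H\"older inequality.

\begin{definition}
Let $f\in\D$ be positive a.e., and let $V\ge0$ be measurable. We say that $f$ \emph{has the potential} $V$ if
\[
\langle\Lp f,\varphi\rangle=\int Vf^{p-1}\varphi\qquad\text{for every nonnegative }\varphi\in\D.
\]
\end{definition}

Taking $\varphi=f$ shows that $Vf^p\in L^1(\RN)$. Positive multiples of $f$ have the same potential. A positive weak solution of \eqref{eq:main} is a function $u$ with the potential
\begin{equation}\label{eq:Vu}
V_u=\mu|x|^{-ps}+u^{q-p}.
\end{equation}
We always choose representatives of such functions with values in $(0,\infty)$.

\subsection{The index function}
Since $|\sigma e-\varpi|=|e-\sigma\varpi|$, polar coordinates give
\begin{equation}\label{eq:polar}
\int F\Bigl(\frac{|y|}{|x|}\Bigr)k(x,y)\dd y=|x|^{-ps}\int_0^\infty F(\sigma)K(\sigma)\sigma^{N-1}\dd\sigma,
\qquad K(1/\sigma)=\sigma^{N+ps}K(\sigma).
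\end{equation}
The integrals of this type that we meet are controlled by the weight
\[
w(\sigma):=\min\{1,|\ln\sigma|\}^p\bigl(1+\sigma^{-\mu_2(p-1)}\bigr).
\]
The function $w(|y|)k(e,y)$ is $O(|y-e|^{p-ps-N})$ near $e$, $O(|y|^{-\mu_2(p-1)})$ near $0$, and $O(|y|^{-N-ps})$ at infinity. It is therefore integrable, and so
\begin{equation}\label{eq:w}
\int w\Bigl(\frac{|y|}{|x|}\Bigr)k(x,y)\dd y=I|x|^{-ps},\qquad I:=\int_0^\infty w(\sigma)K(\sigma)\sigma^{N-1}\dd\sigma<\infty.
\end{equation}
For $\eta>0$ and $r\in[\mu_1,\mu_2]$ we also have
\begin{equation}\label{eq:far}
|J_p(1-\sigma^{-r})|\le1+\sigma^{-\mu_2(p-1)}\le C_\eta w(\sigma)\qquad\text{if }|\ln\sigma|\ge\eta.
\end{equation}

\begin{lemma}\label{lem:index}
Let $r\in[\mu_1,\mu_2]$.
\begin{enumerate}
\item There are numbers $\Lambda_\eta(r)\ge0$, increasing to $\Lambda(r)$ as $\eta\downarrow0$, such that, with $\sigma=|y|/|x|$,
\[
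2\int_{\{|\ln\sigma|>\eta\}}J_p(1-\sigma^{-r})\,k(x,y)\dd y=\Lambda_\eta(r)|x|^{-ps}\qquad\text{for }x\ne0.
\]
\item $\Lambda$ is continuous on $[\mu_1,\mu_2]$, and $\Lambda(r)-\mu\ge c(r-\mu_1)(\mu_2-r)$ with $c>0$ independent of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integral converges absolutely by \eqref{eq:w} and \eqref{eq:far}. Apply \eqref{eq:polar}, and replace $\sigma$ by $1/\sigma$ on $(0,\ee^{-\eta})$. This gives the identity with
\[
\Lambda_\eta(r)=2\int_{\ee^\eta}^\infty K(\sigma)\Bigl[\sigma^{N-1}(1-\sigma^{-r})^{p-1}-\sigma^{ps-1}(\sigma^r-1)^{p-1}\Bigr]\dd\sigma.
\]
The integrand is that of \eqref{eq:Lambda}, and it is positive because $r(p-1)<N-ps$.

(ii) The derivative of this integrand with respect to $r$ is $(p-1)K(\sigma)$ times
\[
(\ln\sigma)(\sigma^r-1)^{p-2}\bigl(\sigma^{N-1-r(p-1)}-\sigma^{ps-1+r}\bigr).
\]
Uniformly in $r\in[\mu_1,\mu_2]$, this expression is $O((\ln\sigma)^p)$ for $1<\sigma\le2$. For $\sigma>2$ its modulus is at most
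\[
C(\ln\sigma)\bigl(\sigma^{N-1-\mu_1}+\sigma^{ps-1+\mu_2(p-1)}\bigr)\le C\sigma^{N-1}.
\]
It is thus dominated by $Cw(\sigma)\sigma^{N-1}$, and \eqref{eq:w} allows us to differentiate under the integral sign. The two exponents in the last factor differ by $p(r_H-r)$. Hence $\Lambda\in C^1([\mu_1,\mu_2])$, with $\Lambda'>0$ on $[\mu_1,r_H)$ and $\Lambda'<0$ on $(r_H,\mu_2]$. Since $\Lambda(\mu_1)=\Lambda(\mu_2)=\mu$, the quotient of $\Lambda(r)-\mu$ by $(r-\mu_1)(\mu_2-r)$ extends to a positive continuous function on $[\mu_1,\mu_2]$.
\end{proof}

\subsection{A comparison principle}
Let $\omega(z):=z$ for $0<z\le1$ and $\omega(z):=z^{p-1}$ for $z\ge1$. This function is increasing, and
\begin{equation}\label{eq:omega}
\omega(Mz)\ge M^\theta\omega(z)\quad\text{for }M\ge1,\qquad\theta:=\min\{1,p-1\}.
\end{equation}
Moreover, there is $c_p>0$ such that
\begin{equation}\label{eq:cp}
(p-1)\int_{b/2}^b|1-z|^{p-2}\dd z\ge c_p\,\omega(b)\qquad\text{for all }b>0.
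\end{equation}
Indeed, the left-hand side divided by $\omega(b)$ is continuous and positive, and it tends to $\frac{p-1}2$ as $b\to0$ and to $1-2^{1-p}$ as $b\to\infty$.

\begin{lemma}\label{lem:comparison}
Let $f$ and $g$ have the potentials $V_f$ and $V_g$. Put $h:=f/g$ and
\[
\Gamma(x):=c_p\int_{\{y:\ h(y)\le h(x)/4\}}\omega\Bigl(\frac{g(y)}{g(x)}\Bigr)k(x,y)\dd y\in[0,\infty],
\qquad
S:=\{V_g+\Gamma\le V_f\}.
\]
If $M>0$ and $h\le M$ a.e.\ in $S$, then $h\le M$ a.e.\ in $\RN$.
\end{lemma}

\begin{proof}
Replacing $g$ by $Mg$ changes neither $\Gamma$ nor $S$, so we may assume $M=1$. Let
\[
\phi:=(f^p-g^p)_+,\qquad\psi:=\frac{\phi}{f^{p-1}},\qquad\varphi:=\frac{\phi}{g^{p-1}},
\]
and consider the symmetric function
\[
P(x,y):=J_p(f(x)-f(y))(\psi(x)-\psi(y))-J_p(g(x)-g(y))(\varphi(x)-\varphi(y)).
\]

\emph{Step 1: a two-point inequality.} This step uses only that $f$ and $g$ are positive. Let $a:=f(y)/f(x)$ and $b:=g(y)/g(x)$. By symmetry we may assume $a\le b$, that is, $h(y)\le h(x)$. Then
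\begin{align*}
P(x,y)&=\phi(x)\bigl[J_p(1-a)-J_p(1-b)\bigr]+\phi(y)\bigl[J_p(1-a^{-1})-J_p(1-b^{-1})\bigr]\\
&=(p-1)\int_a^b|1-z|^{p-2}\bigl(\phi(x)-z^{-p}\phi(y)\bigr)\dd z.
\end{align*}
Since $\phi(y)=(a^pf(x)^p-b^pg(x)^p)_+\le a^p\phi(x)$, we get
\[
P(x,y)\ge(p-1)\,\phi(x)\int_a^b|1-z|^{p-2}\Bigl(1-\frac{a^p}{z^p}\Bigr)\dd z\ge0.
\]
If $h(y)\le h(x)/4$, then $b\ge4a$ and $1-a^p/z^p\ge\frac12$ on $[b/2,b]$. In this case \eqref{eq:cp} gives $P(x,y)\ge\frac12c_p\,\omega(b)\phi(x)$. Using the symmetry of $P$ once more, we obtain
\begin{equation}\label{eq:gain}
\iint Pk\ge2\iint_{\{h(y)\le h(x)/4\}}Pk\ge\int\Gamma\phi.
\end{equation}

\emph{Step 2: testing the equations.} For $n\in\mathbb N$, define $\phi_n,\psi_n,\varphi_n,P_n$ as above, with $f_n:=\min\{f,n\}$ and $g_n:=g+\frac1n$ in place of $f$ and $g$. Then $P_n\ge0$ by Step 1.

The map $(\alpha,\beta)\mapsto(\alpha^p-\beta^p)_+/\alpha^{p-1}$ on $(0,\infty)^2$ is continuous and vanishes for $\alpha\le\beta$. For $\alpha>\beta$ its partial derivatives are bounded in modulus by $p$. Hence $0\le\psi_n\le f$ and
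\begin{equation}\label{eq:lip}
|\psi_n(x)-\psi_n(y)|\le p\bigl(|f(x)-f(y)|+|g(x)-g(y)|\bigr).
\end{equation}
The same bounds hold for $\psi$, so $\psi_n,\psi\in\D$. Similarly, $(\alpha^p-\beta^p)_+/\beta^{p-1}$ is Lipschitz on $(0,n]\times[\frac1n,\infty)$, and $0\le\varphi_n\le n^{2p-2}f$. Thus $\varphi_n\in\D$.

Since $g_n(x)-g_n(y)=g(x)-g(y)$, testing the equation of $g$ with $\varphi_n$ gives
\[
\iint P_nk+\int V_g\,g^{p-1}\varphi_n=\langle\Lp f_n,\psi_n\rangle.
\]
By \eqref{eq:lip} and $|f_n(x)-f_n(y)|\le|f(x)-f(y)|$, dominated convergence applies to the right-hand side. Its limit is $\langle\Lp f,\psi\rangle=\int V_f\phi<\infty$. Fatou's lemma on the left-hand side and \eqref{eq:gain} now yield
\[
\int(V_g+\Gamma)\phi\le\int V_f\phi<\infty.
\]
By assumption, $V_g+\Gamma>V_f$ a.e.\ in the set $\{\phi>0\}=\{h>1\}$. This set is therefore null.
\end{proof}

\section{Barriers}\label{sec:barriers}

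\subsection{Powers with a variable exponent}
We call $\gamma\colon\R\to[\mu_1,\mu_2]$ \emph{admissible} if it is Lipschitz and nondecreasing, and $\gamma(-\infty)<r_H<\gamma(+\infty)$. The associated \emph{profile} is
\[
\Psi(x):=\exp\Bigl(-\int_0^{\ln|x|}\gamma(\tau)\dd\tau\Bigr),\qquad x\ne0.
\]
For $x,y\ne0$ we write $t:=\ln|x|$ and $\sigma:=|y|/|x|$, and we denote by $\bar\gamma\in[\mu_1,\mu_2]$ the mean value of $\gamma$ between $\ln|x|$ and $\ln|y|$. Since $\gamma$ is nondecreasing and Lipschitz,
\begin{equation}\label{eq:tangent}
\frac{\Psi(y)}{\Psi(x)}=\sigma^{-\bar\gamma}\le\sigma^{-\gamma(t)},\qquad|\bar\gamma-\gamma(t)|\le C|\ln\sigma|.
\end{equation}
In particular,
\[
Q(x,y):=J_p(1-\sigma^{-\bar\gamma})-J_p(1-\sigma^{-\gamma(t)})\ge0.
\]

\begin{lemma}\label{lem:profile}
The profile $\Psi$ of an admissible function $\gamma$ belongs to $\D$ and has the potential
\begin{equation}\label{eq:VPsi}
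V_\Psi(x)=\Lambda(\gamma(t))|x|^{-ps}+2\int Q(x,y)k(x,y)\dd y.
\end{equation}
Moreover, $\Lambda(\gamma(t))\le|x|^{ps}V_\Psi(x)\le C$.
\end{lemma}

\begin{proof}
By admissibility, $\Psi(x)\le C|x|^{-r_H}\ee^{-c|t|}$. Hence $\Psi^q$ and $\Psi^p|x|^{-ps}$ are integrable. For $\sigma\ge1$ we have $0\le\Psi(x)-\Psi(y)\le\Psi(x)\min\{1,\mu_2\ln\sigma\}$, so \eqref{eq:w} gives
\[
[\Psi]_{s,p}^p=2\iint_{\{\sigma\ge1\}}|\Psi(x)-\Psi(y)|^pk\le C\int\Psi^p|x|^{-ps}<\infty.
\]

For $0<|\ln\sigma|\le1$ and $r\in[\mu_1,\mu_2]$, the number $|1-\sigma^{-r}|$ is comparable to $|\ln\sigma|$. Therefore $|\partial_rJ_p(1-\sigma^{-r})|\le C|\ln\sigma|^{p-1}$, and \eqref{eq:tangent} yields $Q\le C|\ln\sigma|^p$ in this range. Together with \eqref{eq:far}, this shows that $0\le Q\le Cw(\sigma)$ for all $\sigma$. The bounds for the function \eqref{eq:VPsi} follow from \eqref{eq:w} and the continuity of $\Lambda$.

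Let $\varphi\in\D$ be nonnegative and let $\eta>0$. By \eqref{eq:w}, \eqref{eq:far}, the H\"older inequality and \eqref{eq:hardy},
\[
\iint_{\{|\ln\sigma|>\eta\}}|\Psi(x)-\Psi(y)|^{p-1}\varphi(x)\,k\le C_\eta\int\Psi^{p-1}\varphi\,|x|^{-ps}<\infty.
\]
The domain of integration is symmetric in $x$ and $y$. We may thus separate the terms with $\varphi(x)$ and $\varphi(y)$, and Lemma \ref{lem:index}(i) gives
\begin{multline*}
\iint_{\{|\ln\sigma|>\eta\}}J_p(\Psi(x)-\Psi(y))(\varphi(x)-\varphi(y))\,k\\
=\int\Psi(x)^{p-1}\varphi(x)\Bigl[\Lambda_\eta(\gamma(t))|x|^{-ps}+2\int_{\{|\ln\sigma|>\eta\}}Qk\dd y\Bigr]\dd x.
\end{multline*}
Let $\eta\downarrow0$, using dominated convergence on the left and monotone convergence on the right.
\end{proof}

\subsection{A barrier for the lower bound}
Set
\[
W(x):=|x|^{-\mu_1}(1+|x|)^{\mu_1-\mu_2}.
\]

\begin{lemma}\label{lem:lowerbarrier}
Let $\gamma$ equal $\mu_1$ on $(-\infty,0]$ and $\mu_2$ on $[\ln2,\infty)$, and be affine on $[0,\ln 2]$. Then its profile $\Psi$ is comparable to $W$, and
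\begin{equation}\label{eq:defect}
V_\Psi(x)-\mu|x|^{-ps}\le C(1+|x|)^{-N-ps}\,\omega\Bigl(\frac1{\Psi(x)}\Bigr)\qquad\text{for }x\ne0.
\end{equation}
\end{lemma}

\begin{proof}
The profile equals $|x|^{-\mu_1}$ in $B_1$ and a constant multiple of $|x|^{-\mu_2}$ outside $B_2$, so it is comparable to $W$. For $\frac12\le|x|\le4$, \eqref{eq:defect} holds because $V_\Psi$ is bounded there. For all other $x$ we have $\Lambda(\gamma(t))=\mu$, and the left-hand side of \eqref{eq:defect} equals $2\int Qk\dd y$.

Let $|x|<\frac12$. Then $Q=0$ for $|y|\le1$. For $|y|>1$ we have $\sigma^{-\bar\gamma}\le\sigma^{-\mu_1}\le|x|^{\mu_1}\le2^{-\mu_1}$. As $z\mapsto J_p(1-z)$ is Lipschitz on $[0,2^{-\mu_1}]$, it follows that $Q\le C|x|^{\mu_1}$. Also $k\le C|y|^{-N-ps}$ for such $y$. Hence $\int Qk\dd y\le C|x|^{\mu_1}=C\omega(1/\Psi(x))$.

Let $|x|>4$. Then $Q=0$ for $|y|\ge2$. For $|y|<2$ we have $\sigma<1$, so $Q\le\sigma^{-\mu_2(p-1)}$, while $k\le C|x|^{-N-ps}$. Since $\mu_2(p-1)<N$,
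\[
\int Qk\dd y\le C|x|^{-N-ps}|x|^{\mu_2(p-1)}\int_{B_2}|y|^{-\mu_2(p-1)}\dd y\le C|x|^{-N-ps}\omega\Bigl(\frac1{\Psi(x)}\Bigr).\qedhere
\]
\end{proof}

\section{Lower and upper bounds and proof of the main result}\label{sec:bounds}

In this section $u$ is a positive weak solution of \eqref{eq:main}, and $t=\ln|x|$. In each proof, $h$, $\Gamma$ and $S$ are those of Lemma \ref{lem:comparison} for the indicated pair $f,g$.

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
There is $c>0$ such that $u\ge cW$ a.e.\ in $\RN$.
\end{proposition}

\begin{proof}
Take $f=\Psi$ from Lemma \ref{lem:lowerbarrier} and $g=u$, so that $h=\Psi/u$. Choose $\delta>0$ such that $E:=\{y\in B_2\setminus B_1: u(y)\ge\delta\}$ has positive measure. On $E$ we have $\Psi\le1$, and hence $h\le1/\delta$.

Let $x\in S$ with $h(x)\ge4/\delta$. Every $y\in E$ satisfies
\[
h(y)\le\frac{h(x)}4,\qquad\frac{u(y)}{u(x)}\ge\frac{\delta h(x)}{\Psi(x)},\qquad k(x,y)\ge(2+|x|)^{-N-ps}.
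\]
By \eqref{eq:omega},
\[
\Gamma(x)\ge c_p|E|\,(\delta h(x))^\theta(2+|x|)^{-N-ps}\,\omega\Bigl(\frac1{\Psi(x)}\Bigr).
\]
On the other hand, $x\in S$ and \eqref{eq:Vu} give $\Gamma(x)\le V_\Psi(x)-\mu|x|^{-ps}$. Comparing with \eqref{eq:defect}, we find $|E|(\delta h(x))^\theta\le C$. Thus $h$ is bounded on $S$, and by Lemma \ref{lem:comparison} it is essentially bounded on $\RN$.
\end{proof}

\subsection{A preliminary upper bound}
Fix $\kappa$ with $0<\kappa<\min\{r_H-\mu_1,\mu_2-r_H\}$.

\begin{proposition}\label{prop:rough}
There is $C>0$ such that $u(x)\le C|x|^{-r_H}\ee^{-\kappa|t|}$ a.e.\ in $\RN$.
\end{proposition}

\begin{proof}
The function $\gamma(\tau):=r_H+\kappa\tanh\tau$ is admissible, with profile $\Psi(x)=|x|^{-r_H}(\cosh t)^{-\kappa}$. Its values lie in a compact subset of $(\mu_1,\mu_2)$. By Lemmas \ref{lem:index}(ii) and \ref{lem:profile}, $V_\Psi\ge(\mu+\lambda)|x|^{-ps}$ for some $\lambda>0$. Take $f=u$ and $g=\Psi$. It suffices to bound $h=u/\Psi$ on $S$.

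Let $\delta>0$ be a small constant, chosen below independently of $x$. For $x\in S$ put $\rho:=\delta u(x)^{-q/N}$. By \eqref{eq:Vu} and the definition of $S$,
\begin{equation}\label{eq:contact}
\lambda|x|^{-ps}+\Gamma(x)\le u(x)^{q-p}=\delta^{ps}\rho^{-ps}.
\end{equation}
If $\delta\le\frac12\lambda^{1/(ps)}$, this forces $\rho\le|x|/2$. Then \eqref{eq:tangent} gives $\Psi(y)\ge2^{-\mu_2}\Psi(x)$ for all $y$ in the ball $B:=B(x,\rho)$. Let
\[
Y:=\{y\in B: h(y)>h(x)/4\}.
\]
The definition of $\Gamma$ and \eqref{eq:contact} imply
\[
c_p\,\omega(2^{-\mu_2})\,\rho^{-N-ps}|B\setminus Y|\le\Gamma(x)\le\delta^{ps}\rho^{-ps}.
\]
We fix $\delta$ so small that also $\delta^{ps}\le\frac12c_p\,\omega(2^{-\mu_2})|B_1|$. Then $|Y|\ge\frac12|B_1|\rho^N$. For $y\in Y$ we have $u(y)=h(y)\Psi(y)\ge2^{-\mu_2-2}u(x)$. Since $\rho^Nu(x)^q=\delta^N$, it follows that
\[
\int_{\{h>h(x)/4\}}u^q\ge\int_Yu^q\ge\tfrac12|B_1|\,2^{-(\mu_2+2)q}\,\delta^N=:m_*\qquad\text{for every }x\in S.
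\]
Because $u^q\in L^1(\RN)$, there is $M>0$ with $\int_{\{h>M/4\}}u^q<m_*$. Hence $h<M$ on $S$, and Lemma \ref{lem:comparison} gives $u\le M\Psi$ a.e.
\end{proof}

\subsection{The sharp upper bound}

\begin{proposition}\label{prop:upper}
There is $C>0$ such that $u\le CW$ a.e.\ in $\RN$.
\end{proposition}

\begin{proof}
Let $\ve:=\kappa(q-p)/2$. Consider the following admissible function and its profile:
\[
\gamma(\tau):=\mu_1+(\mu_2-\mu_1)\frac{\ee^{\ve\tau}}{1+\ee^{\ve\tau}},
\qquad
\Psi(x)=|x|^{-\mu_1}\Bigl(\frac{1+|x|^\ve}2\Bigr)^{(\mu_1-\mu_2)/\ve}.
\]
Then $\Psi$ is comparable to $W$. By Lemmas \ref{lem:index}(ii) and \ref{lem:profile},
\[
|x|^{ps}V_\Psi(x)-\mu\ge c\,(\gamma(t)-\mu_1)(\mu_2-\gamma(t))\ge c\,\ee^{-\ve|t|}.
\]
Take $f=u$ and $g=\Psi$. On $S$ we have $V_\Psi\le V_u$, so Proposition \ref{prop:rough} yields
\[
c\,\ee^{-\ve|t|}\le|x|^{ps}u(x)^{q-p}\le C\ee^{-2\ve|t|}\qquad\text{for a.e.\ }x\in S.
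\]
Up to a null set, $S$ is therefore contained in an annulus $\{|\ln|x||\le T\}$. There $\Psi$ has a positive minimum, and $u$ is essentially bounded by Proposition \ref{prop:rough}. Lemma \ref{lem:comparison} now shows that $u/\Psi$ is essentially bounded on $\RN$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Assertion (i) is the combination of Propositions \ref{prop:lower} and \ref{prop:upper}. It shows that $u^q$ is comparable to $|x|^{-\mu_1q}$ in $B_1$ and to $|x|^{-\mu_2q}$ outside $B_1$. By \eqref{eq:roots}, $\mu_1q<N<\mu_2q$. Integration in polar coordinates gives (ii), with a larger constant $C$. \qed

\end{document}
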